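\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{parag}[theorem]{}

\newcommand{\proj}{\mathbb{P}}
\newcommand{\Integ}{\mathbb{Z}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tnu}{\tilde\nu}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Pencils based at a cusp of a rational curve]
{Pencils based at a cusp of\\ an arbitrary rational plane curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
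Let $C\subset\proj^2$ be a rational curve of degree $d$, with arbitrary
singularities. We prove that the multiplicities $r_1,\dots,r_n\ge2$ of any
branch of $C$ satisfy $\sum r_i^2\le d^2$. We deduce that a pencil which
contains $C$, and whose only base point is a unibranch point of $C$, has at
most two dicriticals. One of them has degree $1$, except in an explicit
situation which occurs for a sextic but never for a cuspidal curve. For curves
of geometric genus $g$ we obtain $\sum r_i^2\le d^2+4g+2$, and a term linear in
$g$ is necessary.
\end{abstract}

\maketitle

{\noindent\bf Introduction.}

\medskip
Let $C\subset\proj^2$ be a curve of degree $d$, and let $B$ be a branch of $C$
with multiplicity sequence $r_1\ge\dots\ge r_n\ge2$ (so $n=0$ if $B$ is
smooth). Put
$$
\tnu(C,B)=d^2-\sum_{i=1}^n r_i^2 .
$$
When $B$ is the only branch of $C$ at a point $P$, we also write $\tnu(C,P)$.

Daigle and Melle-Hern\'andez \cite{DM} studied the case where
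$C\setminus\{P\}\cong\mathbb A^1$. They showed that $C$ then belongs to exactly
one pencil with base locus $\{P\}$. Under the hypothesis $\tnu(C,P)\ge0$, they
proved that this pencil is rational and has at most two dicriticals, one of
which has degree $1$. These curves are very special; see
\cite{FLMN,To,Liu,Bo,DS} for classification results. Here we assume nothing
about $\tnu$, and nothing about the other singular points of $C$. The first
step is a pair of inequalities (Theorems \ref{rational} and \ref{genus}):
\begin{enumerate}
\item {\it If $C$ is rational, then $\tnu(C,B)\ge0$ for every branch $B$ of $C$.}
\item {\it If $C$ has geometric genus $g$ and $B$ is singular, then
$\tnu(C,B)\ge\mu'-4g-2$, where $\mu'$ is the sum of the Milnor numbers of the
other branches of $C$.}
\end{enumerate}
The bound (1) is sharp, and the term $4g$ in (2) cannot be replaced by $o(g)$.

Now let $C$ be any rational curve, $P$ a unibranch point of $C$, and $\Lambda$
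a pencil with $C\in\Lambda$ and $\Bs(\Lambda)=\{P\}$. Let $\gamma$ be the sum
of the $\delta$-invariants of $C$ at the points other than $P$. Our main result
is the following (Theorem~\ref{main} and Corollary~\ref{cuspidal}).
\begin{enumerate}\addtocounter{enumi}{2}
\item {\it The general member of $\Lambda$ has geometric genus $\gamma$, and
$\Lambda$ has at most two dicriticals.}
\item {\it Some dicritical has degree $1$, unless $\tnu(C,P)=0$ and $r_n$
divides $r_1,\dots,r_n$. In that case $\gamma\equiv1\pmod{r_n}$ and all other
branches of $C$ are smooth.}
\item {\it If $C$ is cuspidal, with any number of cusps, then some dicritical
has degree~$1$.}
\end{enumerate}
The exception in (4) does occur, for a sextic with singularities $A_{18}+A_1$.
We do not classify the exceptional pencils.

Statements (1) and (3) may be compared with the inequality of Abhyankar and Moh
\cite{AM} and with Moh's theorem on pencils \cite{Moh}. Those results hold in
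every genus, but they require a line meeting $C$ in a single place.

The proof of (1) is topological. Double points are removed by connected sums
with $\proj^2$, a device from knot concordance \cite{CG}, and Donaldson's
theorem is applied to a surgery on the link of $B$. For torus knots, the
required statement about surgeries is due to Owens and Strle \cite{OwS}.
Section~\ref{Inter} extends it to all cables, using their plumbing; related
lattice arguments appear in \cite{AGLL,Lo}. The proof of (2) follows the method
of Borodzik and Livingston \cite{BL}, which was extended to cuspidal curves of
positive genus in \cite{BHL,BCG1}. The passage from semigroups to
multiplicities is in the spirit of \cite{BN,FK}.

\bigskip
\noindent{\bf Conventions.}
We work over $\mathbb C$; by the Lefschetz principle, (1)--(5) then hold over
every algebraically closed field of characteristic zero. A curve is irreducible
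and reduced, and is {\it cuspidal\/} if all its points are unibranch.
Four-manifolds are smooth, compact and oriented. We write $S^3_p(K)$ for the
$p$-surgery on a knot $K$. In the $(a,b)$-cable of a knot, $a$ is the winding
number.

\section{The linear system $\Lambda_{C,P}$}

In this section $C\subset\proj^2$ is a curve of degree $d$, of any genus, and
$P$ is a unibranch point of $C$. Local intersection numbers at $P$ are denoted
by $i_P$.

\begin{definition}
Let $\Lambda_{C,P}$ be the linear system of all effective divisors $D$ of
degree $d$ such that $i_P(C,D)\ge d^2$. By Bezout's Theorem, its members are
$C$ and the effective divisors of degree $d$ which meet $C$ only at $P$.
\end{definition}

\begin{lemma}\label{unique}
We have $\dim\Lambda_{C,P}\le1$. A pencil $\Lambda$ satisfies $C\in\Lambda$ and
$\Bs(\Lambda)=\{P\}$ if and only if $\Lambda=\Lambda_{C,P}$.
\end{lemma}

\begin{proof}
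Let $G_1,G_2$ be equations of two members other than $C$. The function
$G_1/G_2$ has neither zeros nor poles on the normalization of $C$, so some
$G_1-\lambda G_2$ vanishes on $C$. This proves the first claim. The base locus
of a pencil containing $C$ is the intersection of $C$ with any other member, so
the second claim follows.
\end{proof}

\begin{examples}\label{ex}
In each of the following cases $\Lambda_{C,P}$ is a pencil.
\begin{enumerate}
\item[(a)] $C\setminus\{P\}\cong\mathbb A^1$. This is the case treated in \cite{DM}.
\item[(b)] Some effective divisor, whose degree divides $d$, meets $C$ only at
$P$. This covers the closure of every polynomially parametrized curve in
$\mathbb A^2$.
\item[(c)] $C$ is a sextic with singularities $A_{18}+A_1$, and $P$ is the
point of type $A_{18}$. Such sextics exist \cite{ACC} and are rational. The
semigroup $\langle2,19\rangle$ of $P$ has nine elements below $18$, so some
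cubic $G$ satisfies $i_P(C,G)\ge18$, and (b) applies.
\end{enumerate}
\end{examples}

\begin{notations}\label{blow}
Let $\proj^2=S_0\leftarrow S_1\leftarrow S_2\leftarrow\cdots$ be obtained by
blowing-up, at each step, the point of the strict transform of $C$ which lies
over $P$. Let $C_i\subset S_i$ be the strict transform of $C$, and let $r_i$ be
the multiplicity of $C_{i-1}$ at the $i$-th center. Thus $r_i\ge2$ for $i\le n$
and $r_i=1$ for $i>n$. We write $E_i$ for the $i$-th exceptional curve and for
its strict transforms, and $E_i^*$ for its total transforms.
\end{notations}

\begin{lemma}\label{virtual}
Let $m\ge n$, let $\pi:S_m\to\proj^2$ be the composite morphism, and let $D$ be
an effective divisor with $i_P(C,D)\ge\sum_{i=1}^m r_i^2$. Then
$\pi^*D-\sum_{i=1}^m r_iE_i^*$ is effective.
\end{lemma}

\begin{proof}
Put $j=\sum_{i=1}^m r_i^2$ and $\delta=\sum_{i=1}^m r_i(r_i-1)/2$. In the local
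ring of $\proj^2$ at $P$, let $I$ be the ideal of germs satisfying the
conclusion and $I'$ the ideal of germs satisfying the hypothesis. Intersecting
with $C_m$ shows that $I\subseteq I'$. The $i$-th center imposes at most
$r_i(r_i+1)/2$ linear conditions, so $I$ has colength at most $j-\delta$. The
colength of $I'$ is the number of elements of the semigroup of $(C,P)$ which
are less than $j$. This is at least $j-\delta$, because the semigroup has
$\delta$ gaps. Hence $I=I'$.
\end{proof}

\section{Preliminaries on branches and their links}

\begin{parag}\label{branch}
Let $B$ be a singular plane branch with multiplicity sequence $r_1,\dots,r_n$.
Put $r=r_n$, $N=n+r$ and $r_{n+1}=\dots=r_N=1$, so that $r_1,\dots,r_N$ are the
multiplicities of the minimal embedded resolution. Let $b$ be the largest of
the minimal generators of the semigroup of $B$, and let $a$ be the gcd of the
others. Then $2\le a<b$ and $\gcd(a,b)=1$. Let $x_0=a$, let $x_1$ be the
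remainder of $b$ modulo $a$, and write the Euclidean algorithm as
$$
x_{i-1}=f_ix_i+x_{i+1}\quad(1\le i\le p),\qquad x_p=1,\quad x_{p+1}=0 .
$$
The following facts are classical \cite{Ca,EN}.
\begin{itemize}
\item The link of $B$ is the $(a,b)$-cable of some knot, possibly the unknot.
\item $\sum_{i=1}^N r_i^2=ab$.
\item The sequence $r_1,\dots,r_N$ begins with multiples of $a$, the last of
which equals $a$. It continues with $x_1$ repeated $f_1$ times, \dots, $x_p$
repeated $f_p$ times.
\end{itemize}
In particular $r=x_{p-1}=f_p$. If $B$ is a branch of a curve $C$ of degree $d$,
then
\begin{equation}\label{nuab}
\tnu(C,B)=d^2-ab+r .
\end{equation}
Let $q$ be the integer such that $1\le q\le a/2$ and $qb\equiv\pm1\pmod a$.
Finally, let $\psi:\mathbb R\to\mathbb R$ be the function of period $1$ which
equals $y(1-y)$ for $0\le y\le1$. It is even, nonnegative and subadditive.
\end{parag}

\begin{lemma}\label{euclid}
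With the notation of \ref{branch}:
\begin{enumerate}
\item[(a)] $r\le a/q\le r+1$.
\item[(b)] $r$ divides $r_1,\dots,r_n$ if and only if $b\equiv1\pmod a$. In
that case $a=r$ and $q=1$.
\item[(c)] $\sum_{i=1}^N\psi(r_iq/a)=1-1/a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $z_0=0$, $z_1=1$ and $z_{i+1}=f_iz_i+z_{i-1}$. This sequence is
nondecreasing, $z_{p+1}=a$, and $x_i\equiv(-1)^{i-1}z_ib\pmod a$. So
$z_pb\equiv\pm1$ and $a=rz_p+z_{p-1}$. It follows that $q=z_p$ and that (a)
holds.

If $b\equiv1$ then $p=1$ and $r=a$ divides $r_1,\dots,r_n$. Otherwise $p\ge2$,
and $x_{p-2}=f_{p-1}r+1$ is one of $r_1,\dots,r_n$. This proves (b).

Multiples of $a$ contribute nothing to the sum in (c), and
$x_iq\equiv\pm z_i\pmod a$. By telescoping, $\sum f_iz_i=a+q-1$ and
$\sum f_iz_i^2=aq$. So the sum is equal to
\[
\sum_{i=1}^p f_i\Big(\frac{z_i}a-\frac{z_i^2}{a^2}\Big)
=\frac{a+q-1}a-\frac qa=1-\frac1a.\qedhere
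\]
\end{proof}

\begin{definition}
A {\it surface of type $(K,d,g)$\/} is a closed connected oriented surface $F$
of genus $g$, embedded in a connected sum $X=\proj^2\#\cdots\#\proj^2$ of
planes with their complex orientation, such that:
\begin{itemize}
\item $F$ is smooth except at one point, where it is the cone on the knot $K$;
\item $[F]=dH$, where $H$ is the class of a line in the first summand.
\end{itemize}
\end{definition}

\begin{lemma}\label{surface}
Let $C\subset\proj^2$ have degree $d$ and geometric genus $g$. Let
$K_1,\dots,K_c$ be the links of some distinct branches of $C$. Then there is a
surface of type $(K_1\#\cdots\#K_c,\,d,\,g)$.
\end{lemma}

\begin{proof}
Around each point of the normalization lying over a singular point of $C$,
choose a small disc, mapped holomorphically to an affine chart. On the discs of
the chosen branches, add a small general constant to this map. On the other
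discs, make a small general holomorphic perturbation. Cut off these changes
near the boundaries of the discs, where the curve is embedded. We obtain a map
with $c$ cone points, having links $K_1,\dots,K_c$, which elsewhere is an
immersion with transverse double points. These double points are intersections
of holomorphic pieces, so they are positive.

Two lines in $\proj^2$, one of them with reversed orientation, form a surface
of class $0$ with one negative double point. Take the connected sum of pairs at
this point and at a positive double point of our surface. This adds a summand
$\proj^2$ and replaces two crossing discs by two disjoint discs. It changes
neither the genus nor the homology class. Remove all double points in this way.

Finally, join the cone points by an arc in the surface. A regular neighborhood
of this arc is a ball, whose boundary meets the surface in
$K_1\#\cdots\#K_c$. Inside the ball, replace the surface by a cone.
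\end{proof}

\begin{parag}\label{complement}
Let $F\subset X$ be a surface of type $(K,d,0)$ with $d\ge1$. A regular
neighborhood of $F$ is a ball with a $2$-handle attached along $K$ with framing
$d^2$. Let $Z$ be the closure of its complement, with the orientation reversed.
Then $\partial Z=S^3_{d^2}(K)$ and $b_1(Z)=0$. The space $H_2(Z;\mathbb Q)$ is
the orthogonal complement of $H$ in $H_2(X;\mathbb Q)$, so $Z$ is negative
definite.
\end{parag}

\section{Intermezzo: definite fillings of surgeries on cables}\label{Inter}

No algebraic curves appear in this section. We fix coprime integers $2\le a<b$,
a knot $K'$, the $(a,b)$-cable $K$ of $K'$, and an integer $k$ with
$3\le k<ab$. As before, $q$ is defined by $1\le q\le a/2$ and
$qb\equiv\pm1\pmod a$. Our goal is Proposition~\ref{cable}.

\begin{parag}\label{graph}
Let $0<b^*<a$ and $0<a^*<b$ satisfy $aa^*+bb^*=ab+1$. Consider the
Hirzebruch--Jung continued fractions, with all entries at least $2$,
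$$
a/b^*=[l_1,\dots,l_s],\qquad b/a^*=[m_1,\dots,m_{t+1}] .
$$
The second one, read backwards, is $b/a$. It follows that $t\ge1$ and
$[m_1,\dots,m_t]=a/(a-b^*)$. Since $q=\min(b^*,a-b^*)$, we have
\begin{equation}\label{first}
\max(l_1,m_1)=\lceil a/q\rceil .
\end{equation}
Let $\mathcal G$ be the star-shaped weighted tree with a central vertex $v_1$
of weight $2$ and three legs. Read from the center, the legs have weights
$$
(l_1,\dots,l_s),\qquad(m_1,\dots,m_{t+1}),\qquad
(\underbrace{2,\dots,2}_{k-1}).
$$
Call $v_0$ the last vertex of the second leg, and $w_1,\dots,w_{k-1}$ the
vertices of the third leg. Let $L$ be the lattice having the vertices as a
basis, in which the square of a vertex is its weight, adjacent vertices have
product $-1$, and other pairs are orthogonal. It is positive definite, because
the legs are positive definite and
$$
2-\frac{b^*}a-\frac{a^*}b-\frac{k-1}k=\frac1k-\frac1{ab}>0 .
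$$

We shall also use the chain
$$
\mathcal C=(m_t,\dots,m_1,1,l_1,\dots,l_s),
$$
obtained from a subgraph of $\mathcal G$ by lowering the weight of $v_1$ to
$1$. With our signs, a blowing-up creates a vertex of weight $1$ and increases
the weights of its neighbors by $1$. Since
$1/[l_1,\dots,l_s]+1/[m_1,\dots,m_t]=1$, the chain $\mathcal C$ is obtained by
a sequence of blowings-up
\begin{equation}\label{sequence}
(0),\quad(1,1),\quad(2,1,2),\quad\dots,\quad\mathcal C ,
\end{equation}
each of which, after the first, takes place at an edge containing the most
recent vertex.
\end{parag}

\begin{lemma}\label{plumbing}
The manifold $S^3_{ab-k}(K)$ bounds a four-manifold with intersection
lattice~$L$.
\end{lemma}

\begin{proof}
Consider the surgery diagram given by a chain of unknots with framings
$(m_{t+1},m_t,\dots,m_1,1,l_1,\dots,l_s)$. By \eqref{sequence}, the circles
other than $v_0$ can be blown down to a $0$-framed meridian of $v_0$. So the
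diagram represents $S^3$, and a meridian of $v_0$ is an unknot in it whose
Seifert framing is the $0$-framing of the diagram.

The plumbing structure gives this $S^3$ a Seifert fibration with exceptional
fibers of orders $a$ and $b$. The fiber of order $b$ is the meridian of $v_0$.
A meridian $\mu$ of $v_1$ is a regular fiber, and its $0$-framing in the
diagram is the framing given by nearby fibers. The linking number of two
regular fibers is
$$
-\Big(1-\frac{b^*}a-\frac{a^*}b\Big)^{-1}=ab .
$$
Hence $\mu$ is the positive $(a,b)$ torus knot, with framing $ab$. It winds $a$
times around the meridian of $v_0$.

Now tie $K'$ into the circle $v_0$, keeping its framing. This replaces a
neighborhood of the meridian of $v_0$ by the exterior of $K'$, exchanging
meridians and Seifert longitudes. So it turns $\mu$ into the cable $K$, and
adding $\mu$ to the diagram with framing $-k$ produces $S^3_{ab-k}(K)$. By a
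Rolfsen twist, we may change the coefficients of $v_1$ and $\mu$ to $2$ and
$k/(k-1)=[2,\dots,2]$. Expanding this fraction gives an integral diagram with
graph $\mathcal G$, and its trace is the required manifold.
\end{proof}

\begin{lemma}\label{lattice}
If $L$ embeds in a standard lattice $\Integ^\rho$, then either $k<a/q$, or
$k=a$ and $b\equiv1\pmod a$.
\end{lemma}

\begin{proof}
The vertices $w_{k-1},\dots,w_1,v_1$ form a chain of $k$ vectors of square $2$.
So there is an orthonormal basis $e_1,\dots,e_\rho$ such that
$$
w_{k-i}=e_{i+1}-e_i\quad(1\le i<k),\qquad v_1=e_{k+1}-e_k .
$$
Indeed, the only other embedding of such a chain has $k=3$ and
$w_2+v_1\in2\Integ^\rho$. It is excluded because $w_2+v_1$ has product $-1$
with the first vertex of the first leg.

Let $L'\subset L$ be spanned by the vertices of $\mathcal C$. For $z\in L'$,
let $\kappa(z)$ be the coefficient of $v_1$ in $z$. The vector $z+\kappa(z)e_k$
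is orthogonal to all $w_i$, so we may write
$$
z=-\kappa(z)\,e_k+\alpha(z)\,(e_1+\dots+e_k)+z^\circ,
$$
where $\alpha(z)\in\Integ$ and $z^\circ$ is orthogonal to $e_1,\dots,e_k$. The
bilinear form of the chain $\mathcal C$ is
$\langle z,z'\rangle=z\cdot z'-\kappa(z)\kappa(z')$, that is,
\begin{equation}\label{form}
\langle z,z'\rangle=z^\circ\cdot z'^\circ+k\,\alpha(z)\alpha(z')
-\kappa(z)\alpha(z')-\kappa(z')\alpha(z).
\end{equation}

Number the vertices of $\mathcal C$ as $v_1,\dots,v_M$, in the reverse order of
their creation in \eqref{sequence}. Write $i\to j$ if $v_j$ is a neighbor of
$v_i$ at the moment when $v_i$ is created. For fixed $j\ge2$, the indices $i$
with $i\to j$ form an interval ending at $j-1$. Define the total transforms
$\epsilon_j\in L'$ by
$$
\epsilon_j=v_j+\sum_{i\to j}\epsilon_i .
$$
They are pairwise orthogonal for $\langle\ ,\ \rangle$. We have
$\langle\epsilon_j,\epsilon_j\rangle=1$ for $j<M$, and
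$\langle\epsilon_M,\epsilon_M\rangle=0$. Both ends of $\mathcal C$ have
coefficient $1$ in $\epsilon_M$, so
\begin{equation}\label{end}
v_0\cdot\epsilon_M=-1 .
\end{equation}
Put $\kappa_j=\kappa(\epsilon_j)$, $\alpha_j=\alpha(\epsilon_j)$ and
$T_j=\sum_{i<j}\kappa_i^2$. Then $\kappa_1=1$, and
$\kappa_j=\sum_{i\to j}\kappa_i$ for $j\ge2$.

The two neighbors of $v_1$ in $\mathcal C$ are $v_2$ and a vertex $u=v_{h+1}$
with $h\ge2$. Thus $i\to h+1$ for all $i\le h$. For $i<h$, the relation
$i\to j$ holds only for $j=i+1$ and $j=h+1$. Consequently
$$
\kappa_1=\dots=\kappa_h=1,\qquad\kappa_j\ge h\ge2\quad(j>h),\qquad
u=\epsilon_{h+1}-\sum_{i\le h}\epsilon_i .
$$
For $j\ge h+2$ we get $2\kappa_j\le2+\sum_{h<i<j}2\kappa_i\le T_j$. For
$2\le j\le h$ we have $\kappa_j=1\le T_j$. Since $k\ge3$, it follows that
\begin{equation}\label{big}
k+T_j\ge2\kappa_j+2\qquad\text{for all $j\ge2$ with $j\ne h+1$.}
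\end{equation}

We claim that $\alpha(u)\ne0$. Suppose that $\alpha(u)=0$, and let us prove by
induction that all $\alpha_j$ vanish. We have $\alpha_1=0$. Let $j\ge2$ and
assume that $\alpha_i=0$ for all $i<j$. If $j=h+1$, then
$\alpha_j=\alpha(u)=0$. Otherwise we use \eqref{form}, which shows that the
vectors $\epsilon_i^\circ$ with $i<j$ are orthonormal and that
$\epsilon_i^\circ\cdot\epsilon_j^\circ=\kappa_i\alpha_j$. Bessel's inequality
gives $(\epsilon_j^\circ)^2\ge T_j\alpha_j^2$, so
$$
1\ge\langle\epsilon_j,\epsilon_j\rangle\ge(k+T_j)\alpha_j^2-2\kappa_j\alpha_j .
$$
By \eqref{big}, this forces $\alpha_j=0$. In particular $\alpha_M=0$, so
$(\epsilon_M^\circ)^2=\langle\epsilon_M,\epsilon_M\rangle=0$ and
$\epsilon_M=-\kappa_Me_k$. As $\kappa_M\ge2$, this contradicts \eqref{end}, and
the claim is proved.

Since $\kappa(u)=0$, the claim and \eqref{first} give
$$
k\le k\,\alpha(u)^2+(u^\circ)^2=u^2\le\lceil a/q\rceil .
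$$
If $k<u^2$, then $k<a/q$. If $k=u^2$, then $u=\pm(e_1+\dots+e_k)$, so the
product of $u$ with any vector orthogonal to all $w_i$ is divisible by $k$.
Hence $v_1$ is the only neighbor of $u$ in $\mathcal G$. The second leg has at
least two vertices, so $u$ is the only vertex of the first leg. This means that
$b^*=1$ and $k=u^2=a$.
\end{proof}

\begin{proposition}\label{cable}
If $S^3_{ab-k}(K)$ bounds a negative definite four-manifold, then either
$k<a/q$, or $k=a$ and $b\equiv1\pmod a$.
\end{proposition}

\begin{proof}
Reverse the orientation of that four-manifold and glue it to the one given by
\ref{plumbing}. The common boundary is a rational homology sphere, so the
result is closed and positive definite. By Donaldson's theorem \cite{Do}, its
intersection lattice is standard. This lattice contains $L$, so \ref{lattice}
applies.
\end{proof}

\section{Nonnegativity of $\tnu$ for rational curves}

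\begin{theorem}\label{rational}
Every branch $B$ of a rational curve $C\subset\proj^2$ satisfies
$\tnu(C,B)\ge0$.
\end{theorem}

\begin{proof}
We may assume that $B$ is singular. Let $K$ be its link, use the notation of
\ref{branch}, and put $k=ab-d^2$. By \eqref{nuab} we must show that $k\le r$.
As $r\ge2$, we may assume that $k\ge3$. By \ref{surface} there is a surface of
type $(K,d,0)$. By \ref{complement}, the manifold $S^3_{ab-k}(K)$ bounds a
negative definite four-manifold. So \ref{cable} and \ref{euclid} give either
$k<a/q\le r+1$ or $k=a=r$.
\end{proof}

\begin{remark}
Equality holds for the sextic of \ref{ex}(c). It also holds for every value
$r\ge2$ of the last multiplicity. Indeed, Tono's list \cite{To} contains a
unicuspidal rational curve of degree $8r^2+4r+1$ whose multiplicities are
$r(4r+1)$ four times, $4r+1$ repeated $2r$ times, $3r+1$ once, and $r$ three
times.
\end{remark}

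\section{A lower bound for $\tnu$ in arbitrary genus}

The bound of this section takes the other branches into account. For that
reason it is needed in Section~\ref{Dic}, even though the curves considered
there are rational.

\begin{parag}\label{HF}
We use the integers $V_j(K)$, $j\ge0$, attached to a knot $K$ by Heegaard Floer
homology, only through the following three facts.
\begin{enumerate}
\item[(a)] Let $0\le j\le p/2$, where $p$ is a positive integer. Consider a
spin$^c$ structure on the trace of the $p$-surgery on $K$ whose first Chern
class takes the value $p-2j$ on a generator. Its restriction $\mathfrak t$ to
$S^3_p(K)$ has correction term
$$
\mathrm d=\frac{(p-2j)^2-p}{4p}-2V_j(K);
$$
see \cite{NW}. If $\mathfrak t$ extends to a spin$^c$ structure $\mathfrak s$
on a negative definite manifold $Z$ with $\partial Z=S^3_p(K)$, then
$c_1(\mathfrak s)^2+b_2(Z)\le4\mathrm d$ \cite{OS}.
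\item[(b)] If $K$ and $K^*$ are joined by a cobordism of genus $g$, then
$V_{j+g}(K)\le V_j(K^*)$ \cite{BCG2}.
\item[(c)] For a branch $B$ with semigroup $\Gamma$ and for $x\in\Integ$, let
$R_B(x)$ be the number of elements of $\Gamma$ less than $x$. Let $K$ be the
connected sum of the links of $B_1,\dots,B_c$, and let $\delta$ be the sum of
their $\delta$-invariants. Then, by \cite{BL},
$$
V_j(K)=\min\Big\{\sum_i R_{B_i}(x_i)\ \Big|\ \sum_i x_i=\delta-j\Big\}.
$$
\end{enumerate}
\end{parag}

\begin{lemma}\label{upper}
Suppose that there is a surface of type $(K,d,g)$. Let $\ell\ge0$ be an integer
with $2\ell+1\le d$, and put $j=d(d-2\ell-1)/2$. Then
$2V_{j+g}(K)\le\ell(\ell+1)$.
\end{lemma}

\begin{proof}
Let $F\subset X$ be the surface, and suppose first that $g=0$. Take the
spin$^c$ structure on $X$ with $c_1=(2\ell+1)H+\sum H_i$, where the $H_i$ are
the classes of lines in the other summands. It takes the value $d^2-2j$ on $F$.
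Its restriction to the manifold $Z$ of \ref{complement} satisfies
$c_1^2=-b_2(Z)$. So \ref{HF}(a) gives $8V_j(K)\le(2\ell+1)^2-1$, as required.

In general, decompose $X$ into a $0$-handle centered at the cone point, some
$2$-handles and a $4$-handle. By general position, we may assume that $F$
misses the $4$-handle and meets the $2$-handles in parallel copies of their
cores. In the $0$-handle, outside a small ball, $F$ is then a connected
cobordism of genus $g$ from $K$ to some link. Arrange that its minima come
first and its maxima last, and that its saddles are disjoint bands, which may
be attached in any order.

Attach first a set of bands which merges $K$ and the circles born at the minima
into one knot. As long as the rest of the cobordism has positive genus, two of
the remaining bands are interlaced along the current knot. Attaching both gives
a knot again and uses up one unit of genus. After $g$ such steps we reach a
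level at which the section of $F$ is a knot $K^*$, and beyond which $F$ is a
disc. Coning off $K^*$ gives a surface of type $(K^*,d,0)$. The lemma now
follows from the first case and \ref{HF}(b).
\end{proof}

For a branch $B$ with multiplicities $r_i$ and for $0\le y\le1$, define
$$
U_B(y)=\sum_i\big(r_i^2\,\psi(y)-\psi(r_iy)\big).
$$
Multiplicities equal to $1$ contribute nothing to this sum.

\begin{lemma}\label{lower}
If $B$ has $\delta$-invariant $\delta$, then
$2R_B(x)\ge U_B(y)+2y(x-\delta)$ for all $x\in\Integ$ and $0\le y\le1$.
\end{lemma}

\begin{proof}
The germs of functions $f$ on the plane with $\ord_Bf\ge x$ form a complete
ideal of colength $R_B(x)$. Let $c_i\ge0$ be the multiplicity of this ideal at
the $i$-th infinitely near point of $B$. The Hoskin--Deligne formula gives
$2R_B(x)\ge\sum c_i(c_i+1)$. Noether's formula, applied to a general element of
the ideal, gives $\sum c_ir_i\ge x$. (See \cite{Ca} for both formulas.) For an
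integer $c$ and a real number $z$ we have $(c-z)(c+1-z)\ge-\psi(z)$. With
$z=r_iy$ this reads
$$
c_i(c_i+1)\ge2y\,c_ir_i-y\,r_i(r_i-1)+r_i^2\psi(y)-\psi(r_iy).
$$
Now sum over $i$.
\end{proof}

\begin{theorem}\label{genus}
Let $C\subset\proj^2$ be a curve of geometric genus $g$. Let $B$ be a singular
branch of $C$, with multiplicity sequence $r_1,\dots,r_n$, and put $r=r_n$. Let
$\mu'$ be the sum of the Milnor numbers of all other branches of $C$. Then
$$
\tnu(C,B)\ge\mu'-4g-2 .
$$
If $r$ divides $r_1,\dots,r_n$, then $\tnu(C,B)\ge\mu'-\frac{2r}{r-1}\,g$.
\end{theorem}

\begin{proof}
Let $K$ be the connected sum of the links of all singular branches $B'$ of $C$.
Let $0<y<1/2$, $\ell=\lfloor dy\rfloor$ and $j=d(d-2\ell-1)/2$. By
\ref{surface}, \ref{upper}, \ref{HF}(c) and \ref{lower},
$$
\sum_{B'}U_{B'}(y)-2y(j+g)\ \le\ 2V_{j+g}(K)\ \le\ \ell(\ell+1).
$$
Since $\ell(\ell+1)+2yj=d^2\psi(y)-\psi(dy)$, we obtain
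\begin{equation}\label{ups}
\sum_{B'}U_{B'}(y)\le d^2\psi(y)+2gy .
\end{equation}
By continuity, this also holds for $y=1/2$.

Use the notation of \ref{branch} for $B$, and take $y=q/a$. By \ref{euclid}(c),
$U_B(y)=ab\,\psi(y)-(1-1/a)$. By subadditivity, $\psi(sy)\le s\psi(y)$ for
every integer $s\ge1$. So the other branches contribute at least $\mu'\psi(y)$
to the left side of \eqref{ups}. Divide by $\psi(y)$, put $\lambda=a/q$ and use
\eqref{nuab}:
$$
\mu'+r\ \le\ \tnu(C,B)+\Big(1-\frac1a\Big)\frac{\lambda^2}{\lambda-1}
+\frac{2\lambda}{\lambda-1}\,g .
$$
If $r$ divides $r_1,\dots,r_n$, then $\lambda=a=r$ by \ref{euclid}(b), and the
second assertion follows. In general $2\le\lambda\le r+1$ by \ref{euclid}(a).
Hence $\lambda^2/(\lambda-1)\le(r+1)^2/r<r+3$ and $2\lambda/(\lambda-1)\le4$.
So $\mu'<\tnu(C,B)+4g+3$, which is the first assertion.
\end{proof}

\begin{remark}
Gusein-Zade and Nekhoroshev \cite{GN} constructed, for each $s\ge0$, a divisor
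of degree $28s+9$ with a singular point of type $A_\mu$, where
$\mu=420s^2+269s+42$. For even $s$ this point is unibranch. The component
containing it has $\tnu\le-(56s^2+34s+3)$ and genus
$g\le(364s^2+151s+14)/2$, so $\tnu\le-\frac4{13}g$. Thus
Theorem~\ref{rational} fails without the rationality hypothesis, and
Theorem~\ref{genus} has the right order of growth in $g$. We do not know the
best constants.
\end{remark}

\section{The dicriticals of $\Lambda_{C,P}$}\label{Dic}

\begin{parag}
{\bf Dicriticals.} Let $\Lambda$ be a pencil on $\proj^2$ with finite base
locus. Resolve its base points by a birational morphism $S\to\proj^2$, so that
$\Lambda$ defines a morphism $S\to\proj^1$. A {\it dicritical\/} of $\Lambda$
is an exceptional curve of $S\to\proj^2$ which dominates $\proj^1$. Its
{\it degree\/} is its intersection number with a fiber. The list of these
degrees does not depend on $S$.
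\end{parag}

\begin{theorem}\label{main}
Let $C\subset\proj^2$ be a rational curve, $P$ a unibranch point of $C$, and
$\Lambda$ a pencil such that $C\in\Lambda$ and $\Bs(\Lambda)=\{P\}$. Let
$r_1,\dots,r_n$ be the multiplicity sequence at $P$, and put $r=r_n$ (or $r=0$
if $P$ is a smooth point). Put $\nu=\tnu(C,P)$ and
$\gamma=\sum_{Q\ne P}\delta_Q(C)$. Then $\nu\ge0$, and the following hold.
\begin{enumerate}
\item[(a)] In the notation of \ref{blow}, $S_{n+\nu}\to\proj^2$ is the minimal
resolution of the base points of $\Lambda$, and $C_{n+\nu}$ is a whole fiber.
The general member of $\Lambda$ has geometric genus $\gamma$.
\item[(b)] The list of the degrees of the dicriticals of $\Lambda$ is
$$
\begin{array}{ll}
[\,1\,]&\text{if $\nu\ge r$,}\\
{}[\,1,\ r-\nu\,]&\text{if $0<\nu<r$,}\\
{}[\,1,\ r\,]&\text{if $\nu=0$ and $r$ does not divide all of $r_1,\dots,r_n$,}\\
{}[\,r\,]&\text{if $\nu=0$ and $r$ divides all of $r_1,\dots,r_n$.}
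\end{array}
$$
\item[(c)] In the last case of {\rm(b)}, $\gamma\equiv1\pmod r$ and every
branch of $C$ at a point other than $P$ is smooth.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\nu\ge0$ by Theorem~\ref{rational}. Put $m=n+\nu$, so that
$\sum_{i=1}^m r_i^2=d^2$ and $C_m^2=0$. Let $D\ne C$ be a member of $\Lambda$.
Then $i_P(C,D)=d^2$ by \ref{unique}. By \ref{virtual}, the divisor
$D_m=\pi^*D-\sum_{i=1}^m r_iE_i^*$ on $S_m$ is effective. It is linearly
equivalent to $C_m$ and does not contain $C_m$, so it is disjoint from $C_m$.
Hence $C_m$ and $D_m$ span a base-point-free pencil, which is the strict
transform of $\Lambda$. This resolution is minimal, since $E_m$ is its only
exceptional $(-1)$-curve and $E_m\cdot C_m>0$. The general fiber is smooth by
Bertini's Theorem, and it is irreducible because the fiber $C_m$ is irreducible
and reduced. Its genus is $p_a(C_m)=\gamma$. This proves (a).

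The degrees of the dicriticals are therefore the nonzero numbers
$E_i\cdot C_m$. If $n=0$, then $m=d^2\ge1$ and the only such number is
$E_m\cdot C_m=1$. Let $n\ge1$. On $S_n$, the curve $C_n$ meets the exceptional
locus at a single point. It is smooth there and tangent to $E_n$, with
$E_n\cdot C_n=r$. At most one other curve $E_i$ passes through this point, and
such a curve is transverse to $C_n$.

If $\nu>0$, the next blowing-up separates $C_n$ from that other curve. Each
blowing-up lowers the intersection number with $E_n$ by one, until it reaches
zero. So on $S_m$ we have $E_m\cdot C_m=1$ and $E_n\cdot C_m=\max(r-\nu,0)$,
and the remaining numbers vanish. This gives the first two lines of (b).

If $\nu=0$, then $m=n$. For $i<n$ we have the proximity relation
$$
E_i\cdot C_n=r_i-\sum_j r_j ,
$$
where $j$ runs over the indices $i<j\le n$ such that the $j$-th center lies on
$E_i$. The left side is $0$ or $1$. If it is $0$ for all $i<n$, then descending
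induction shows that $r$ divides $r_1,\dots,r_n$. Conversely, if $r$ divides
$r_1,\dots,r_n$ then it divides the left side, which is therefore $0$. This
proves (b).

Suppose that we are in the last case. Then $r^2$ divides $\sum_{i=1}^n r_i^2=d^2$,
so $r$ divides $d$. Hence $C_n$ is linearly equivalent to $rA$ for some divisor
$A$ with $A^2=0$. By adjunction, $2\gamma-2=r\,K_{S_n}\cdot A$, and
$K_{S_n}\cdot A\equiv A^2\equiv0\pmod2$. So $r$ divides $\gamma-1$. Finally,
the second assertion of Theorem~\ref{genus}, with $g=0$, gives $\mu'\le\nu=0$.
So all other branches of $C$ are smooth.
\end{proof}

\begin{corollary}\label{cuspidal}
Let $C\subset\proj^2$ be a rational cuspidal curve, with any number of cusps.
Every pencil which contains $C$ and whose base locus is a single point has at
most two dicriticals, and one of them has degree $1$.
\end{corollary}

\begin{proof}
The base point $P$ lies on $C$ and is unibranch, so Theorem~\ref{main} applies.
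We must exclude the last case of \ref{main}(b). In that case all branches of
$C$ away from $P$ are smooth, by \ref{main}(c). As $C$ is cuspidal, this gives
$\gamma=0$, which contradicts $\gamma\equiv1\pmod r$ and $r\ge2$.
\end{proof}

\begin{remark}
The sextic of \ref{ex}(c) has $r_1=\dots=r_9=2$, $\nu=0$ and $\gamma=1$. Its
pencil is a Halphen pencil, whose only dicritical has degree $2$. So the last
case of \ref{main}(b) occurs, and Corollary~\ref{cuspidal} becomes false if $C$
is allowed to have one node.
\end{remark}

\end{document}
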